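\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\YY}{\mathsf{Y}}

\title{The $N^3$ law for $\PGL(N)$ Teichm\"uller TQFT at finite coupling}
\author{Claude}
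\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holography predicts that the $\PGL(N)$ state integral of a cusped hyperbolic $3$-manifold $M$ decays like $\exp(-(\bb+\bb^{-1})^2N^3\vol(M)/12\pi)$ as $N\to\infty$ at fixed coupling $\bb$. We treat the state integral as a three-dimensional lattice model and prove, for every $\bb>0$, that it decays at least this fast on every geometric triangulation. We prove that the rate is exact for the manifolds obtained by doubling a right-angled ideal polyhedron twice. These include infinitely many link complements in $S^3$. No expansion in $\bb$ is used.
\end{abstract}

\section{Introduction}

The pentagon identity of the quantum dilogarithm is a major source of solutions to Zamolodchikov's tetrahedron equation \cite{Zam}, and hence of solvable lattice models in three dimensions. Shim, Sun, Wang and Yagi \cite{SSWY} solved a bicolored version of the equation using the Teichm\"uller TQFT of Andersen and Kashaev \cite{AK}; related constructions appear in \cite{Yagi,BKMS}. They close with the expectation that their lattice model has a gravitational meaning.

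For another lattice model built from the same ingredient, holography makes a precise prediction. The $\PGL(N)$ version of Teichm\"uller TQFT \cite{Dim,DGG} divides each tetrahedron of a triangulated cusped hyperbolic $3$-manifold $M$ into $\binom{N+1}{3}$ cells and places a quantum dilogarithm on each cell. It is thus a lattice model on $M$, with thermodynamic limit $N\to\infty$. Its partition function $Z_N$ is expected to equal that of $N$ M5-branes on the product of $M$ with a squashed sphere. From eleven-dimensional supergravity, Gang, Kim and Lee \cite{GKL1,GKL2} conjectured that
\begin{equation}
  \label{eq:GKL}
  \lim_{N\to\infty}\frac{\log|Z_N|}{N^3}
  =-\frac{(\bb+\bb^{-1})^2}{12\pi}\vol(M)
  \qquad\text{for every }\bb>0\,.
\end{equation}

We prove one of the two inequalities in \eqref{eq:GKL} in general, and both for an infinite family. For every geometric ideal triangulation, the limit superior of $N^{-3}\log|Z_N|$ is at most the right-hand side (Theorem~\ref{thm:upper}).%
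\footnote{According to the recent preprint \cite{Ge}, every cusped hyperbolic $3$-manifold has a geometric ideal triangulation. Our proofs do not use this.}
For every right-angled ideal polyhedron, \eqref{eq:GKL} holds for the manifold made of four reflected copies of it, with a reflection-symmetric triangulation (Theorem~\ref{thm:main}). This covers the minimally twisted chain links with $6,8,10,\dots$ components. The lower bound for general $M$ is not proved here.

The proof rests on three ideas.
\begin{itemize}
\item After the predicted volume term is subtracted, the logarithm of the partition function of one large tetrahedron is subharmonic in its shape. Flat tetrahedra are unitary operators, so the maximum principle gives the upper bound.
\item A thin tetrahedron is a weakly coupled lattice Toda theory. A free-field trial state shows that the upper bound is nearly attained there.
\item Gluing a region to its mirror image produces no cancellation. Combined with $2$--$3$ moves, this carries the lower bound from thin tetrahedra to all tetrahedra, then to polyhedra and manifolds.
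\end{itemize}

The published evidence for \eqref{eq:GKL} comes from expanding around $\bb=0$ before taking $N$ large. The classical term is elementary. The one-loop term, once identified with a torsion, is governed by a theorem of Menal-Ferrer and Porti \cite{MFP}. The next two terms were tested numerically in \cite{GKL1,GKL2}; see also \cite{BCGHR}, and \cite{GKP} for twisted partition functions. The asymptotics in \cite{AK,Wong} concern $\bb\to0$ at $N=2$. On the lattice side, free energies of related periodic models are announced in \cite{BKMS}, following the method of functional relations of Baxter \cite{Baxter}.

Results of the first kind cannot decide \eqref{eq:GKL}, even if extended to all orders. They do not control the other saddle points, nor the exchange of the two limits. We estimate the convergent integral itself. We know of no manifold for which either inequality had been proved at a fixed value of $\bb$.

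Section~\ref{sec:model} rewrites the state integral as a model of real heights. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:lower} proves the lower bound for one tetrahedron (Proposition~\ref{prop:tet}). Section~\ref{sec:poly} extends it to all convex ideal polyhedra (Proposition~\ref{prop:poly}) and deduces Theorem~\ref{thm:main}.

\section{State integrals as three-dimensional lattice models}
\label{sec:model}

Throughout, $\bb>0$ is fixed, $Q=\bb+\bb^{-1}$ and $D=\binom{N+1}{3}$. The letter $C$ denotes positive constants independent of $N$.

\subsection{The tetrahedral weight}

Faddeev's quantum dilogarithm $\Phi=\Phi_\bb$ is holomorphic and nonzero for $|\Im x|<Q/2$, and satisfies
\begin{equation}
  \label{eq:Phi}
  \overline{\Phi(x)}=\Phi(\bar x)^{-1}\,,\qquad
  \Phi(x-i\bb/2)=(1+e^{2\pi\bb x})\,\Phi(x+i\bb/2)\,.
\end{equation}
In closed substrips, $\Phi(x)\to1$ as $\Re x\to-\infty$ and $e^{-i\pi x^2}\Phi(x)\to\Phi(0)^2$ as $\Re x\to+\infty$ \cite{FKV}. Hence $\ell=\Phi'/(2\pi i\Phi)$ is real on $\R$, and $\Re\ell(x)=\max(\Re x,0)+O(1)$ in closed substrips.

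A \emph{shape} is a triple $\beta=(\beta_1,\beta_2,\beta_3)$ of positive angles with sum $\pi$. We identify it with the point $z=e^{i\beta_1}\sin\beta_2/\sin\beta_3$ of the upper half-plane. Then $z_1=z$, $z_2=1/(1-z)$ and $z_3=1-1/z$ have arguments $\beta_1,\beta_2,\beta_3$. The ideal tetrahedron of this shape has volume $v(z)=\sum_i\Lambda(\beta_i)$, where $\Lambda(\theta)=-\int_0^\theta\log|2\sin s|\,ds$. Its wave function is the Schwartz function
\begin{equation}
  \psi_\beta(x)=e^{Q\beta_1x}\,\Phi\Bigl(x-\frac{iQ}{2\pi}(\beta_1+\beta_3)\Bigr)^{-1}\,,
\end{equation}
which is the function $\psi_{a,c}$ of \cite{AK,SSWY} up to a phase.

For $\xi\in\R^3$ with $\xi_1+\xi_2+\xi_3=0$, put $W(\xi)f(x)=e^{2\pi i\xi_1(x-\xi_2/2)}f(x-\xi_2)$. Then
\begin{equation}
  W(\xi)W(\eta)=e^{i\pi\omega(\xi,\eta)}W(\xi+\eta)\,,\qquad
  \omega(\xi,\eta)=\xi_1\eta_2-\xi_2\eta_1\,.
\end{equation}
Define the double sine function by $\Phi(x)=\Phi(0)e^{i\pi x^2/2}S_\bb(Q/2+ix)$. The Fourier transform formula of \cite{FKV} gives
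\begin{equation}
  \label{eq:w}
  w_\beta(\xi):=\langle\psi_\beta,W(\xi)\psi_\beta\rangle
  =\int_\R\psi_\beta\bigl(x-\tfrac{\xi_2}{2}\bigr)\overline{\psi_\beta\bigl(x+\tfrac{\xi_2}{2}\bigr)}e^{2\pi i\xi_1x}dx
  =\prod_{j=1}^3S_\bb\Bigl(\frac{Q\beta_j}{\pi}+i\xi_j\Bigr)\,.
\end{equation}
This is the weight of Kashaev, Luo and Vartanov \cite{KLV}. It satisfies $w_\beta(-\xi)=\overline{w_\beta(\xi)}$ and $|w_\beta(\xi)|\le Ce^{-|\xi|/C}$, uniformly for $\beta$ in compact sets.

\subsection{Height models on shaped triangulations}

Let $X$ consist of finitely many oriented tetrahedra, each with a shape, with some faces glued in pairs by orientation-reversing maps. The other faces are \emph{free}. Label the vertices of each tetrahedron $0,1,2,3$ in agreement with its orientation, with the angle $\beta_i$ on the edge $0i$ and the opposite edge.

The \emph{sites} of a tetrahedron are the points $y\in\Z_{\ge0}^4$ with coordinate sum $|y|=N$, other than the four corners. Sites are identified across glued faces. A site is a \emph{boundary} site if it lies on a free face, and is \emph{interior} otherwise. The \emph{cells} of a tetrahedron are the $D$ points $c\in\Z_{\ge0}^4$ with $|c|=N-2$. A cell contains the six sites $c+e_i+e_j$, $i\ne j$, and inherits the shape $\beta(c)$ of its tetrahedron.

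A \emph{height function} is a real function $h$ on the sites. For $\{i,j,k\}=\{1,2,3\}$ put
\begin{equation}
  h_{c,i}=h(c+e_0+e_i)+h(c+e_j+e_k)\,,\qquad
  (\nabla h)_c=(h_{c,2}-h_{c,3},\,h_{c,3}-h_{c,1},\,h_{c,1}-h_{c,2})\,.
\end{equation}
Extend $\omega$ to families $\xi=(\xi_c)$ by summing over cells. Then $\omega(\xi,\nabla h)=-\sum_{c,i}\xi_{c,i}h_{c,i}$. So $\omega(\xi,\nabla\delta_y)=0$ is the homogeneous linear form of the $\PGL(N)$ gluing equation at the site $y$. At interior sites it is satisfied by two kinds of vectors:
\begin{itemize}
\item every gradient $\nabla h$, by the symplectic property of the gluing equations \cite{GGZ,DGG};
\item every $\xi$ that is constant on each tetrahedron and sums to zero around each interior edge of $X$, because $\xi_{c,1}+\xi_{c,2}+\xi_{c,3}=0$.
\end{itemize}
The partition function of $X$, as a function of the boundary heights, is
\begin{equation}
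  \label{eq:chi}
  \chi_X(h)=\int\prod_cw_{\beta(c)}\bigl((\nabla h)_c\bigr)\prod_{y\text{ interior}}dh(y)\,.
\end{equation}
The mirror image $\bar X$ has the complex conjugate partition function. For a single tetrahedron $t$ of shape $z$ we write $F_N(z)=\chi_t(0)$.

The \emph{shell} of a tetrahedron consists of the $O(N^2)$ cells with $\min_ic_i=0$. The remaining cells form a copy of the model with $N$ replaced by $N-4$. Its interior sites are those with $\min_iy_i\ge2$, and we call them \emph{deep}.

\begin{lemma}
  \label{lem:linear}
  Consider height functions on one tetrahedron.
  \begin{enumerate}
  \item[(i)] The map $h\mapsto r$, $r_c=(\nabla h)_{c,1}$, is a volume-preserving bijection from the functions vanishing on the faces $y_1=0$ and $y_3=0$ onto $\R^D$. In particular, if $\nabla h=0$ and $h$ vanishes on two faces, then $h=0$.
  \item[(ii)] If $\nabla h$ vanishes on the shell, then $\nabla h=\nabla h'$ with $h'$ supported on deep sites.
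  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) The map is integral, and so is its inverse
  \begin{equation}
    \label{eq:inverse}
    h(y)=\sum\bigl\{r_c: c_0+c_1+1=y_0+y_1,\ c_0\ge y_0,\ c_2\ge y_2\bigr\}\,.
  \end{equation}

  (ii) Put $\xi=\nabla h$ and $\hat\xi_i=\sum_c\xi_{c,i}T^c\in\R[T_0,\dots,T_3]$. The gluing equation holds at interior sites, and holds trivially at boundary sites. This says that $n_2\hat\xi_1=n_1\hat\xi_2$, where $n_1=(T_0-T_1)(T_2-T_3)$ and $n_2=(T_0-T_2)(T_3-T_1)$. Both $\hat\xi_i$ are divisible by $\Pi=T_0T_1T_2T_3$. By unique factorization, $\hat\xi_i=n_i\Pi f$ for a polynomial $f$. Define $h'$ by $\sum_yh'(y)T^y=\Pi^2f$.
\end{proof}

We will often use the following estimate. If the integer vectors $\xi^1,\dots,\xi^m$ have linearly independent restrictions to a set $S$ of cells, then for every real $\xi^0$,
\begin{equation}
  \label{eq:integer}
  \int_{\R^m}\prod_{c\in S}\Bigl|w_{\beta(c)}\Bigl(\xi^0_c+\sum_js_j\xi^j_c\Bigr)\Bigr|\,ds\le C^{|S|}\,.
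\end{equation}
Indeed, some $m\times m$ minor is a nonzero integer, and we may integrate in the corresponding coordinates.

Call $X$ \emph{shellable} if it is simplicial and can be emptied by repeatedly deleting a tetrahedron with at least two free faces. Then $\nabla$ is injective on interior heights by Lemma~\ref{lem:linear}(i). Hence \eqref{eq:chi} converges absolutely and $|\chi_X|\le e^{CN^3}$.

\begin{proposition}
  \label{prop:pentagon}
  Let the two triangulations of a bipyramid be related by a shaped $2$--$3$ move: the total angles agree on the external edges, and the new edge has total angle $2\pi$. Then their partition functions \eqref{eq:chi} are equal.
\end{proposition}

\begin{proof}
  For $N=2$ this is the pentagon identity of \cite{KLV},
  \[
    \int_\R\prod_{j=1}^3S_\bb(a_j-is)S_\bb(a'_j+is)\,ds=\prod_{j,k=1}^3S_\bb(a_j+a'_k)\,,
  \]
  where $\Re a_j,\Re a_j'>0$ and $\sum_j(a_j+a'_j)=Q$. For general $N$ we decompose the move as in \cite{DGG}.

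  Let $0,1$ be the apexes and $2,3,4$ the equatorial vertices, and use coordinates in $\Z_{\ge0}^5$. For $|c|=N-2$, let $(c,j)$ be the cell with sites $c+e_k+e_l$, where $j,k,l$ are distinct. Give it the shape and orientation of the tetrahedron that omits $j$. The two triangulations consist of the cells with $c_j=0$, for $j\le1$ and for $j\ge2$ respectively. There are two elementary moves.
  \begin{enumerate}
  \item[(A)] For $|c|=N-2$, replace the cells $(c,j)$ with $j\le1$ by those with $j\ge2$, and integrate over a new height at $c+e_0+e_1$.
  \item[(B)] For $|c|=N-3$, integrate out the height at $c+e_2+e_3+e_4$, replacing the cells $(c+e_j,j)$ with $j\ge2$ by those with $j\le1$.
  \end{enumerate}
  Both are the $N=2$ identity. For (B), label $c+e_j+e_k+e_l$ by the complementary pair of indices. This exchanges opposite sites in each cell and changes no weight.

  For $m=0,\dots,N-2$, perform all moves (A) with $c_0+c_1=m$, and then all moves (B) with $c_0+c_1=m$. By induction, the cells $(c,j)$ present halfway through round $m$ are those with
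  \[
    j\ge2,\ c_0+c_1=m\,;\qquad j\ge2,\ c_0+c_1<m,\ c_j=0\,;\qquad j\le1,\ c_0+c_1>m,\ c_j=0\,.
  \]
  So the height removed in (B) occurs only in the three cells named there, and we end at the second triangulation. Each move preserves the injectivity of $\nabla$ on the integration variables, so all the integrals converge absolutely.
\end{proof}

\subsection{The state integral of a cusped manifold}

Let $X$ be a geometric ideal triangulation of an oriented cusped hyperbolic manifold $M$, with the shapes of the complete structure. Choose a slope on each cusp, called its meridian.

For a cusp $a$ and $1\le k\le N-1$, the sites with $y_i=k$, where $i$ runs over the corners at $a$, form a torus called a \emph{slice}. The indicator function of a slice, counted with multiplicity, has zero gradient. Hence an integer function on a slice that is multivalued, with a unit jump across the meridian, has a well-defined gradient $\mu_{a,k}$. It is unique modulo the $\nabla\delta_y$, and it gives the $k$th meridian equation of \cite{DGG,GGZ}. By \cite{GZ}, the indicators of the slices span $\ker\nabla$, and the span $\cW$ of all $\nabla\delta_y$ and $\mu_{a,k}$ is Lagrangian.

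Omit $O(N)$ of the $\nabla\delta_y$ to obtain a basis $(\eta^j)$ of $\cW$, and put $\mathsf A_{jc}=-\eta^j_{c,1}$ and $\mathsf B_{jc}=\eta^j_{c,2}$. After cyclically relabeling the angles of some cells, $\mathsf B$ is invertible \cite{DG}. The state integral is
\begin{equation}
  \label{eq:Z}
  Z_N=|\det\mathsf B|^{-1/2}\int e^{i\pi x\cdot\mathsf B^{-1}\mathsf Ax}\prod_c\psi_{\beta(c)}(x_c)\,dx_c\,.
\end{equation}
Up to a phase and complex conjugation, this is formula (15) of \cite{GKL1} on the contour $X_c=-2\pi\bb x_c+i(1+\bb^2)\beta_2(c)$, $x_c\in\R$.

Multiply \eqref{eq:Z} by its conjugate and use \eqref{eq:w}. Since $\cW=\{\xi:\mathsf A\xi_2+\mathsf B\xi_1=0\}$, we get
\begin{equation}
  \label{eq:Z2}
  |Z_N|^2=\int_{\cW}\prod_cw_{\beta(c)}(\xi_c)\,d\xi\,,
\end{equation}
where $d\xi$ is Lebesgue measure in the basis $(\eta^j)$.

A different choice of omitted sites rescales $d\xi$ by a ratio of nonzero maximal minors of the matrix of slice indicators. By Hadamard's inequality this ratio is $e^{O(N\log N)}$, so the choice does not affect \eqref{eq:GKL}. By Lemma~\ref{lem:linear}(i) we may, and do, take the omitted sites on faces.

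\section{Upper bound from unitarity}
\label{sec:upper}

For shellable $X$, with tetrahedra $t$ of shapes $z_t$, we measure the deviation from the predicted rate by
\begin{equation}
  u^X_N=\frac1D\log\chi_X(0)+\frac{Q^2}{\pi}\sum_tv(z_t)\,.
\end{equation}
For a single tetrahedron we write $u_N(z)$.

\subsection{Positivity}

\begin{proposition}
  \label{prop:positive}
  Let $X$ be shellable.
  \begin{enumerate}
  \item[(a)] $|\chi_X(h)|\le\chi_X(0)$ for all real $h$.
  \item[(b)] $\log\chi_X(0)$ is a convex function of the angles, when the total angles of the interior edges are fixed.
  \item[(c)] $u_N^X$ is plurisubharmonic on any holomorphic family of shapes that satisfy Thurston's gluing equations at the interior edges.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\mathcal V$ be the space of gradients of interior heights. It is isotropic, so $W=\bigotimes_cW(\xi_c)$ is a unitary representation of $\mathcal V$. The integral of an integrable positive definite function is nonnegative. Hence
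  \[
    (f,g)=\int_{\mathcal V}\langle f,W(\xi)g\rangle\,d\xi
  \]
  is a continuous positive semidefinite form on Schwartz functions. If $\omega(\eta,\mathcal V)=0$, then $W(\eta)$ is an isometry for it. Put $\psi=\bigotimes_c\psi_{\beta(c)}$. Then $\chi_X(h)=(\psi,W(\nabla h)\psi)$, and (a) follows.

  For (b), let $\eta$ be a variation of the angles that fixes the interior totals. By \eqref{eq:w}, the function $s\mapsto(\psi,W(s\eta)\psi)$ extends holomorphically to a strip, and an imaginary shift of $s$ moves the angles along $\eta$. As in (a), its modulus on each horizontal line is largest at $\Re s=0$. Now apply the three lines theorem.

  For (c), put $\eta_{c,i}=\frac{Q}{2\pi}\log|z_i|$, using the shape of $c$. The gluing equations give $\omega(\eta,\mathcal V)=0$. For each cell, up to a constant phase,
  \[
    W(\eta_c)\psi_\beta=e^{-\frac{Q^2}{2\pi}\beta_1\log|z_2|}\,\Psi_z\,,\qquad
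    \Psi_z(x)=e^{iQx\,\overline{\log z_1}}\,\Phi\Bigl(x-\frac{Q}{2\pi}\overline{\log z_2}-\frac{iQ}2\Bigr)^{-1}\,.
  \]
  The vector $\Psi=\bigotimes_c\Psi_{z(c)}$ is antiholomorphic in the shapes, and
  \[
    u^X_N=\frac1D\log(\Psi,\Psi)+\frac{Q^2}{\pi}\sum_t\bigl(v(z_t)+\arg z_t\log|1-z_t|\bigr)\,.
  \]
  The first term is plurisubharmonic. Each summand in the second equals $-\Im\operatorname{Li}_2(1-z_t)$, which is harmonic.
\end{proof}

\subsection{Cutting and doubling}

\begin{lemma}
  \label{lem:cut}
  \begin{enumerate}
  \item[(a)] Let $t$ be a tetrahedron. Integrate over any set of boundary heights that avoids two of its faces, and set the other boundary heights to zero. Then $\int|\chi_t(h)|\,dh\le e^{CN^2}F_{N-4}(z_t)$.
  \item[(b)] If $X\cup t$ is shellable and $t$ has two free faces in it, then $\chi_{X\cup t}(0)\le e^{CN^2}\chi_X(0)F_{N-4}(z_t)$. Here $X$ may be empty.
  \item[(c)] The state integral satisfies $|Z_N|^2\le e^{CN^2}\prod_tF_{N-4}(z_t)$.
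  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The deep heights do not occur in the shell. Integrate the weights of the other cells over them. By Proposition~\ref{prop:positive}(a), the result has modulus at most $F_{N-4}(z_t)$. By Lemma~\ref{lem:linear}, the gradients of the remaining variables are linearly independent on the shell. Apply \eqref{eq:integer} to the shell.

  (b) We have $\chi_{X\cup t}(0)=\int\chi_X(h)\chi_t(h)\,dh$, over the boundary sites of $t$ that are interior in $X\cup t$. Use Proposition~\ref{prop:positive}(a) and part (a).

  (c) On each tetrahedron, an element of $\cW$ is a gradient. So we can integrate \eqref{eq:Z2} over all deep heights as in (a). By Lemma~\ref{lem:linear}(ii), the remaining basis vectors of $\cW$ are independent on the union of the shells. Apply \eqref{eq:integer} again.
\end{proof}

For mirror images there is a converse, which is a simple form of reflection positivity \cite{FILS}.

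\begin{lemma}
  \label{lem:double}
  Let $X$ be shellable, with $\chi_X(0)\ge e^{-CN^3}$. For large $N$,
  \begin{equation}
    \label{eq:flat}
    |\chi_X(h)-\chi_X(0)|\le\tfrac12\chi_X(0)\qquad\text{whenever }\|h\|_\infty\le N^{-6}\,.
  \end{equation}
  The double along a free face satisfies $\chi_{X\cup\bar X}(0)\ge e^{-CN^2\log N}\chi_X(0)^2$.
\end{lemma}

\begin{proof}
  A small imaginary part in one boundary height slightly changes the shapes of the adjacent cells. By \eqref{eq:integer}, $\chi_X$ is therefore holomorphic in that height, and bounded by $e^{CN^3}$, on a strip of fixed width. On the real line it is bounded by $\chi_X(0)$. The three lines theorem bounds it by $C\chi_X(0)$ on a strip of width $N^{-3}$. By Cauchy's estimate, its derivative on the real line is at most $CN^3\chi_X(0)$. There are $O(N^2)$ boundary sites, so \eqref{eq:flat} follows.

  Finally, $\chi_{X\cup\bar X}(0)=\int|\chi_X(h)|^2dh$, over the heights inside the face. Restrict this integral to the cube in \eqref{eq:flat}.
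\end{proof}

\subsection{The upper bound for all geometric triangulations}

\begin{proposition}
  \label{prop:upper}
  $\limsup_Nu_N(z)\le0$ for every shape $z$.
\end{proposition}

\begin{proof}
  Order the cells by $c_0+c_2$, and regard the cell $c$ as replacing the site $c+e_1+e_3$ by the site $c+e_0+e_2$. Each interior site is created by one cell and removed by a later one, and the other cells containing it come in between. Thus $F_N$ is a composition of $D$ integral operators between the $L^2$ spaces of the heights currently present, starting and ending with $\C$.

  Suppose that both sites exchanged by $c$ are interior, and fix the other heights. Up to a reflection and a translation, the operator is convolution with $\xi_1\mapsto w_\beta(\xi)$ at fixed $\xi_2$. By \eqref{eq:w} its norm is at most $\|\psi_\beta\|_\infty^2$. The other $O(N^2)$ operators have bounded norm.

  For $\beta=(\delta,\pi-2\delta,\delta)$ with $\delta$ small, the estimate on $\Re\ell$ gives $\log|\psi_\beta(x)|=-Q\delta|x|+O(\delta)$. Hence $D^{-1}\log F_N\le C\delta+o(1)$ at this shape and its cyclic permutations, with $C$ independent of $\delta$. By convexity the same bound holds on the compact triangle $\{\min_i\beta_i\ge\delta\}$. On the boundary of this triangle, $v=O(\delta\log(1/\delta))$. Since $u_N$ is subharmonic, $u_N\le C\delta\log(1/\delta)+o(1)$ on the whole triangle. Let $\delta\to0$.
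\end{proof}

Combining this with Lemma~\ref{lem:cut}(c) and $D\sim N^3/6$ gives our first result.

\begin{theorem}
  \label{thm:upper}
  For every geometric ideal triangulation of an oriented cusped hyperbolic $3$-manifold $M$, every choice of meridians and every $\bb>0$,
  \[
    \limsup_{N\to\infty}\frac{\log|Z_N|}{N^3}\le-\frac{(\bb+\bb^{-1})^2}{12\pi}\vol(M)\,.
  \]
\end{theorem}

In the same way, Lemma~\ref{lem:cut}(b) gives $\limsup_Nu_N^X\le0$ for every shellable $X$.

\section{Lower bound for one tetrahedron}
\label{sec:lower}

We now show that $u_N\to0$. We first treat the thin shapes $z=e^{i\gamma}$, whose angles are $(\gamma,\frac{\pi-\gamma}2,\frac{\pi-\gamma}2)$ with $\gamma$ small.

\subsection{The tetrahedron as a product of operators}

The operator $\UU$ below is a form of the flip of quantum higher Teichm\"uller theory \cite{FG,SS}, viewed as the light-cone evolution of a lattice Toda theory \cite{KR}. We prove everything that we need about it.

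Give a cell the \emph{level} $k=c_0+c_1+1\in\{1,\dots,N-1\}$ and the light-cone coordinates $p=c_0-c_1$ and $q=c_2-c_3$. Order the cells by $p+q$, breaking ties arbitrarily.

Put $L=4N$, and let $\theta$ run over the odd multiples of $\pi/L$ in $(0,\pi)$. For $1\le j\le N$ and $p\in\Z$, define the free fields
\begin{equation}
  \label{eq:field}
  \varphi_j(p)=\sum_\theta\Bigl(\frac{\cot(\theta/2)}{4\pi L}\Bigr)^{1/2}\bigl(\mathsf a_{j,\theta}e^{-i\theta p}+\mathsf a^*_{j,\theta}e^{i\theta p}\bigr)\,,
\end{equation}
where the $\mathsf a_{j,\theta}$ are independent annihilation operators. Let $\varphi'_j$ be a second, independent copy, and let $\Omega$ be the vacuum. Write $\{\mathsf Y,\mathsf Y'\}=2\pi i[\mathsf Y,\mathsf Y']$. Summing the Fourier series gives $\{\varphi_j(\tilde p),\varphi_j(p)\}=\frac12\sgn(\tilde p-p)$ for $|\tilde p-p|<L$.

For a real parameter $x_*$, set
\begin{gather*}
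  \mathsf f_{k,p}=\varphi_k(p)-\varphi_{k+1}(p)+x_*\,,\qquad
  \mathsf e_{k,q}=\varphi'_k(q)-\varphi'_{k+1}(q)\,,\qquad
  \xx_c=\mathsf f_{k,p}+\mathsf e_{k,q}\,,\\
  \PP_k=\sum_{j\le k}\bigl(\varphi_j(-N)-\varphi_j(N)\bigr)\,.
\end{gather*}
With $K$ the Cartan matrix of $\mathfrak{sl}_N$, and $c$ of level $l$,
\begin{equation}
  \label{eq:comm}
  \{\xx_{\tilde c},\xx_c\}=\tfrac12K_{\tilde ll}\bigl(\sgn(\tilde p-p)+\sgn(\tilde q-q)\bigr)\,,\qquad
  \{\PP_k,\xx_c\}=-\delta_{kl}\,.
\end{equation}
Cells with the same value of $p+q$ commute.

If $h$ and $r$ are related by \eqref{eq:inverse}, then
\begin{equation}
  \label{eq:retarded}
  (\nabla h)_{c,2}=\sum_{\tilde c>c}r_{\tilde c}\,\{\xx_{\tilde c},\xx_c\}\,.
\end{equation}
Indeed, on both sides the coefficient of $r_{\tilde c}$ is the following. At level $l\pm1$ it is $-1$ if $\tilde p>p$ and $\tilde q>q$. At level $l$ it is $\sgn(\tilde p-p)+\sgn(\tilde q-q)$ if $\tilde p\ge p$ and $\tilde q\ge q$. It is zero otherwise. The choice $r\equiv1$ gives $h=y_1y_3$, for which $(\nabla h)_{c,2}=0$. Hence
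\begin{equation}
  \label{eq:zero}
  \sum_{\tilde c>c}\{\xx_{\tilde c},\xx_c\}=0\,.
\end{equation}

Let $\UU=\prod_c\Phi(\xx_c)^{-1}$, with earlier cells acting first. It is unitary and preserves the Schwartz space.

\begin{lemma}
  \label{lem:trial}
  For every shape and every $x_*$,
  \[
    \log F_{N-4}\ge2Q\beta_1Dx_*-2Q(\beta_1+\beta_3)\sum_{k=1}^{N-1}\langle\UU\Omega,\PP_k\UU\Omega\rangle-O(N^2)\,.
  \]
\end{lemma}

\begin{proof}
  Let $\TT=\prod_c\psi_\beta(\xx_c)$, in the same order. If $\YY$ is linear in the fields, Fourier inversion of \eqref{eq:w} gives
  \[
    \psi_\beta(\xx)^*\,e^{-2\pi i\YY}\,\psi_\beta(\xx)=\int w_\beta(\xi)\,e^{-2\pi i(\YY+\xi_1\xx)}\,d\xi_1\,,\qquad \xi_2=\{\YY,\xx\}\,.
  \]
  Apply this to each cell, starting with the last. By \eqref{eq:retarded} and Lemma~\ref{lem:linear}(i),
  \[
    \TT^*\TT=\int\prod_cw_\beta\bigl((\nabla h)_c\bigr)\,e^{-2\pi i\sum_cr_c\xx_c}\,dh\,,
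  \]
  over the heights that vanish on the faces $y_1=0$ and $y_3=0$. The operator $\sum_cr_c\xx_c$ depends only on the sums of $r$ at fixed $(k,p)$ and at fixed $(k,q)$. By \eqref{eq:inverse} these are determined by the boundary heights. So Lemma~\ref{lem:cut}(a) gives
  \begin{equation}
    \label{eq:norm}
    \|\TT\|^2\le R^2:=e^{CN^2}F_{N-4}\qquad\text{for every }x_*\,.
  \end{equation}

  Next put $a=Q\beta_1$ and $d=Q(\beta_1+\beta_3)/2\pi$. For $0\le\Re\zeta\le1$ define
  \[
    \psi^\zeta(x)=e^{a\zeta(x-i\zeta d/2)}\,\Phi(x-i\zeta d)^{-1}\,,\qquad \TT(\zeta)=\prod_c\psi^\zeta(\xx_c)\,.
  \]
  For real $s$, $\psi^{\zeta+is}(x)$ equals $e^{iasx}\psi^\zeta(x+sd)$ up to a constant phase. So $\TT(\zeta)$ is bounded on the strip, and unitary on the imaginary axis. In $\TT(1+is)$, move all the factors $e^{ias\xx_c}$ to the right. By \eqref{eq:zero} this shifts no argument. What remains is $\TT$ with $x_*$ replaced by $x_*+sd$, up to a phase. Hence $\|\TT(1+is)\|\le R$.

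  By the three lines theorem, $g(\zeta)=\langle\UU\Omega,\TT(\zeta)\Omega\rangle$ satisfies $|g(\zeta)|\le R^\zeta$ on $[0,1]$, and $g(0)=1$. Each factor of $\TT(\zeta)$ is differentiable at $\zeta=0^+$ on Schwartz vectors. Therefore
  \[
    \log R\ge g'(0^+)=\sum_c\bigl\langle a\xx_c-2\pi d\,\ell(\xx_c)\bigr\rangle_c\,,
  \]
  where $\langle\cdot\rangle_c$ is the expectation in the state $\prod_{\tilde c<c}\Phi(\xx_{\tilde c})^{-1}\Omega$.

  For linear $\YY$ we have $\Phi(\xx)\YY\Phi(\xx)^{-1}=\YY-\{\YY,\xx\}\ell(\xx)$. With \eqref{eq:zero}, this gives $\sum_c\langle\xx_c\rangle_c=Dx_*$. With \eqref{eq:comm}, it shows that the sum of $\langle\ell(\xx_c)\rangle_c$ over the cells of level $k$ is $\langle\UU\Omega,\PP_k\UU\Omega\rangle$.
\end{proof}

\subsection{A sum over particle histories}

The next lemma is a quadratic form version of the quantum urban renewal move for dimers \cite{GK}; compare \cite{Speyer}.

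Fix $k$. Put particles at the positions $1,\dots,k$ of $\{1,\dots,N\}$, with at most one particle allowed at each position. Introduce a letter $F_{l,p}$ for each pair $(l,p)$ that occurs among the cells, and likewise a letter $E_{l,q}$. The letter $F_{l,p}$ moves a particle from $l$ to $l+1$, and $E_{l,q}$ moves one from $l+1$ to $l$. The cells correspond to the pairs $(F_{l,p},E_{l,q})$ with the same $l$.

The \emph{initial word} lists the $F$'s by decreasing $p$ and then the $E$'s by increasing $q$. Letters of one kind with the same $p$, or the same $q$, have levels of equal parity, so their order is immaterial. A \emph{history} of a word is a subword whose letters, read from left to right, are legal moves and restore the starting configuration. To a history we attach the operator
\[
  \mm=\PP_k+\sum_{F_{l,p}\text{ used}}\mathsf f_{l,p}+\sum_{E_{l,q}\text{ used}}\mathsf e_{l,q}\,.
\]

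\begin{lemma}
  \label{lem:histories}
  $\|e^{\pi\bb\PP_k}\UU\Omega\|^2=\sum\|e^{\pi\bb\mm}\Omega\|^2$, summed over the histories of the initial word.
\end{lemma}

\begin{proof}
  We first claim that if $\{\mm,\xx\}=\mp1$, then for every vector $\phi$,
  \begin{equation}
    \label{eq:form}
    \|e^{\pi\bb\mm}\Phi(\xx)^{\mp1}\phi\|^2=\|e^{\pi\bb\mm}\phi\|^2+\|e^{\pi\bb(\mm+\xx)}\phi\|^2\,,
  \end{equation}
  where a norm is infinite if the vector is outside the domain. For the upper sign, take $\xx=x$ and $\mm=\frac{i}{2\pi}\partial_x$, so that $\mm+\xx=e^{i\pi x^2}\mm e^{-i\pi x^2}$. The operator $e^{\pi\bb\mm}$ is the shift by $i\bb/2$, and its domain is the Hardy space of the strip $0<\Im x<\bb/2$. On this strip $\Phi$ has no zeros or poles, and $|\Phi|^{-1}$ is comparable to $1+|e^{-i\pi x^2}|$. So both sides of \eqref{eq:form} are finite for the same $\phi$. They are then equal, because $|\Phi(x+i\bb/2)|^{-2}=1+e^{2\pi\bb x}$ by \eqref{eq:Phi}. The lower sign follows by complex conjugation.

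  Now slide the $F$'s to the right through the $E$'s, in the order of increasing $p+q$. Whenever $F_{l,p}$ passes $E_{l,q}$ with the same $l$, apply $\Phi(\xx_c)^{-1}$ to the state $\phi$, which starts at $\Omega$. We show that the sum of $\|e^{\pi\bb\mm}\phi\|^2$ over the histories of the current word never changes.

  Letters $F$ and $E$ of different levels commute as moves, so exchanging them changes nothing. Consider the exchange belonging to a cell $c$ of level $l$, and fix which of the other letters are used. Let $\nu$ be the occupation number of $l$ minus that of $l+1$. It starts and ends at $\delta_{kl}$. A letter $F$ of level $\tilde l$ lowers it by $K_{\tilde ll}$, and a letter $E$ raises it by $K_{\tilde ll}$. Let $\nu_-$ and $\nu_+$ be its values just before and just after the two letters being exchanged. Computing $\nu_-$ from the start of the word and $\nu_+$ from the end gives
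  \[
    \{\mm,\xx_c\}=-\tfrac12(\nu_-+\nu_+)\,.
  \]
  There are three cases.
  \begin{itemize}
  \item If $\nu_\pm=1$, the order $FE$ allows two histories, with operators $\mm$ and $\mm+\xx_c$, while $EF$ allows only the first. Use \eqref{eq:form} with the upper sign.
  \item If $\nu_\pm=-1$, the roles of the two orders are reversed. Use the lower sign.
  \item Otherwise $\nu_-+\nu_+=0$. Each order allows the same single history, and $\mm$ commutes with $\xx_c$.
  \end{itemize}
  At the end the state is $\UU\Omega$ and all the $E$'s come first. The only history is then the empty one.
\end{proof}

\subsection{Thin tetrahedra}

The following estimate is a lattice counterpart of the Gaussian variational argument for exponential interactions \cite{Coleman}.

\begin{proposition}
  \label{prop:thin}
  There is a constant $C$ such that $\liminf_Nu_N(e^{i\gamma})\ge-C\gamma$ for all $0<\gamma\le1$.
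\end{proposition}

\begin{proof}
  In this proof $C$ is independent of $\gamma$ and $k$. A history of the initial word uses the same number $n\le N^2/4$ of $F$'s and $E$'s. Since $\Omega$ is Gaussian,
  \[
    \|e^{\pi\bb\mm}\Omega\|^2=\exp\bigl(2\pi\bb nx_*+2\pi^2\bb^2\Var\mm\bigr)\,.
  \]
  We claim that, uniformly over histories,
  \begin{equation}
    \label{eq:var}
    2\pi^2\Var\mm\le n\log(N^2/n)+Cn+o(N^2)\,.
  \end{equation}

  For $p>-N$, let $\sigma_j(p)$ be the starting occupation number of $j$ minus its occupation number after the used $F$'s with coordinate at least $p$. Put $\sigma_j(p)=0$ for $p\le-N$. The part of $\mm$ that involves $\varphi$ is
  \[
    \YY=\sum_{j,p}\bigl(\sigma_j(p)-\sigma_j(p+1)\bigr)\varphi_j(p)
  \]
  plus a remainder. The remainder contains at most three fields for each $j$, so its variance is $O(N\log N)$.

  Extend $\sigma_j$ from $(-2N,2N]$ antiperiodically, with $\sigma_j(p+L)=-\sigma_j(p)$. We use \eqref{eq:field}, Parseval's identity and the expansion $|\sin\theta|=\frac8\pi\sum_{s\ge1}\sin^2(s\theta)/(4s^2-1)$. They give
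  \[
    2\pi^2\Var\YY=\sum_{s\ge1}\frac{V_s}{4s^2-1}\,,\qquad
    V_s=\sum_j\sum_{p\bmod L}|\sigma_j(p+2s)-\sigma_j(p)|^2\,.
  \]
  If $m$ particles lie above $k$, then at least $m^2$ moves have been made. So for each $p$, at most $2\sqrt n$ of the $\sigma_j(p)$ are nonzero, and $V_s\le CN\sqrt n$ for all $s$. Each $\sigma_j$ takes only one nonzero value on $(-2N,2N]$, and together they have at most $2n+2\sqrt n$ jumps there. So $V_s\le4s(n+\sqrt n)$ for $s\le N$. Splitting the sum at $s=N/\sqrt n$ gives
  \[
    2\pi^2\Var\YY\le\tfrac12n\log(N^2/n)+Cn+O(N\log N)\,.
  \]
  This is $O(N^2)$, so the remainder changes the variance by $o(N^2)$. The $E$'s, read backwards, obey the same bound, and $\varphi'$ is independent of $\varphi$. This proves \eqref{eq:var}.

  Next we count histories. In the usual correspondence between particle configurations and Young diagrams, the $F$'s build a diagram $\lambda$ with $n$ boxes and the $E$'s remove it. Label each box by the coordinate $p$ of its $F$, and separately by the coordinate $q$ of its $E$. Both labelings take fewer than $2N$ values and are strictly monotone along rows and columns. So the number of histories with diagram $\lambda$ is at most the product of Schur functions $s_\lambda(1^{2N})s_{\lambda'}(1^{2N})$. By the dual Cauchy identity, $\sum_{\text{histories}}\epsilon^n\le(1+\epsilon)^{4N^2}$ for every $\epsilon>0$.

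  Now choose $x_*=\frac{Q}{2\pi}\log\gamma$, so that $2\pi\bb x_*=(1+\bb^2)\log\gamma$. Since $n\log(\gamma N^2/n)\le\gamma N^2$, Lemma~\ref{lem:histories} and \eqref{eq:var} give
  \[
    \|e^{\pi\bb\PP_k}\UU\Omega\|^2\le e^{\bb^2\gamma N^2+o(N^2)}\sum_{\text{histories}}(C\gamma)^n\le e^{C\gamma N^2+o(N^2)}\,.
  \]
  By Jensen's inequality, $\langle\UU\Omega,\PP_k\UU\Omega\rangle\le C\gamma N^2+o(N^2)$. Lemma~\ref{lem:trial} with $\beta_1=\gamma$ then yields
  \[
    \liminf_N\frac1D\log F_N(e^{i\gamma})\ge-\frac{Q^2}{\pi}\gamma\log\frac1\gamma-C\gamma\,.
  \]
  Finally, $v(e^{i\gamma})=2\Lambda(\gamma/2)=\gamma\log(1/\gamma)+O(\gamma)$.
\end{proof}

\subsection{From thin tetrahedra to all tetrahedra}

Proposition~\ref{prop:thin} matches the volume only up to a relative error of order $1/\log(1/\gamma)$. The $2$--$3$ move removes this error.

\begin{proposition}
  \label{prop:tet}
  $u_N\to0$ locally uniformly on the upper half-plane.
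\end{proposition}

\begin{proof}
  The functions $D^{-1}\log F_N$ are convex in the angles and locally uniformly bounded above. By Proposition~\ref{prop:thin} they are bounded below at one shape, for large $N$. So every subsequence of $u_N$ has a locally uniformly convergent subsequence. Each limit is continuous, subharmonic and nonpositive.

  Double the tetrahedron of shape $e^{i\gamma}$, $\gamma\le1$, along a face. Its angles $\beta_j$ are acute, so a shaped $2$--$3$ move gives three tetrahedra with angles $(2\beta_j,\frac\pi2-\beta_j,\frac\pi2-\beta_j)$. Their shapes are $e^{2i\gamma}$, $e^{i(\pi-\gamma)}$ and $e^{i(\pi-\gamma)}$, and their volumes add up to $2v(e^{i\gamma})$. Lemma~\ref{lem:double}, Proposition~\ref{prop:pentagon} and Lemma~\ref{lem:cut}(b) give
  \begin{equation}
    \label{eq:five}
    2u_N(e^{i\gamma})\le u_{N-4}(e^{2i\gamma})+2u_{N-4}(e^{i(\pi-\gamma)})+o(1)\,.
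  \end{equation}
  Lemma~\ref{lem:cut}(b) also gives $u_N\le u_{N-4}+o(1)$.

  Suppose that $u_N$ converges along a subsequence to $u^{(0)}\not\equiv0$. Refine the subsequence so that $u_{N+4j}\to u^{(j)}$ for every $j\ge0$. Then $u^{(j)}\le u^{(0)}$. By the maximum principle, $u^{(0)}<0$ everywhere. Comparison with a Green function of the half-plane then gives $\epsilon>0$ such that $u^{(0)}(e^{i(\pi-\gamma)})\le-\epsilon\gamma$ for all $0<\gamma\le1$.

  Put $\gamma_j=2^{-j}$. By \eqref{eq:five},
  \[
    \frac{u^{(j+1)}(e^{i\gamma_{j+1}})}{\gamma_{j+1}}\le\frac{u^{(j)}(e^{i\gamma_j})}{\gamma_j}-\epsilon\,.
  \]
  These ratios therefore tend to $-\infty$, which contradicts Proposition~\ref{prop:thin}.
\end{proof}

\section{Polyhedra and hyperbolic manifolds}
\label{sec:poly}

It remains to glue tetrahedra without losing the lower bound. We arrange for every gluing to be a reflection.

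\subsection{Convex ideal polyhedra}

Let $\Delta$ be a straight-line triangulation of a convex polygon in $\C$, possibly with interior vertices. Joining each triangle to $\infty$ gives a complex $X(\Delta)$ of ideal tetrahedra. It is shellable, since the bottom faces are all free. Its shapes satisfy the gluing equations at the interior edges. We orient hyperbolic space so that they are holomorphic in the vertices of $\Delta$.

Every convex ideal polyhedron $P$ is of this form. Send one vertex to $\infty$, triangulate the faces that do not contain it, and project.

\begin{proposition}
  \label{prop:poly}
  For every $\Delta$ we have $u_N^{X(\Delta)}\to0$. In particular, for every convex ideal polyhedron $P$ triangulated in this way,
  \[
    \log\chi_P(0)=-\frac{Q^2}{\pi}D\vol(P)+o(N^3)\,.
  \]
\end{proposition}

\begin{proof}
  Call a shellable $X$ \emph{saturated} if $u_N^X\to0$. Since always $\limsup u_N^X\le0$, saturation is preserved by the following operations on shellable complexes.
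  \begin{enumerate}
  \item[(1)] Deleting a tetrahedron with two free faces, by Lemma~\ref{lem:cut}(b) and Proposition~\ref{prop:upper}.
  \item[(2)] Doubling along a free face, by Lemma~\ref{lem:double}.
  \item[(3)] A geometric $2$--$3$ move, by Proposition~\ref{prop:pentagon}.
  \item[(4)] Moving the vertices of $\Delta$ continuously, keeping all triangles nondegenerate.
  \end{enumerate}
  For (4), convexity gives locally uniform subsequential limits of $u_N^X$, as in the proof of Proposition~\ref{prop:tet}. Each limit is plurisubharmonic in the vertices, is nonpositive and vanishes at one point. So it vanishes on the connected component of that point. In particular, we may apply orientation-preserving affine maps to $\Delta$.

  Suppose that $X(\Delta)$ is saturated. We show that this survives two changes of $\Delta$.

  \emph{Inserting a vertex in a triangle.} Make the triangle equilateral by an affine map, and let $t$ be the tetrahedron above it. Double $X(\Delta)$ along the bottom face of $t$. Delete all the mirror tetrahedra except $\bar t$, working inwards from the boundary of the polygon. The new vertex of $\bar t$ is the center of the triangle. A $2$--$3$ move on $t\cup\bar t$ gives the complex in which the triangle is subdivided at its center. Finally, use (4) to move the new vertex to any interior point and to undo the affine map.

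  \emph{Flipping a diagonal.} Let $A_1A_2A_3A_4$ be a strictly convex quadrilateral of $\Delta$ with diagonal $A_1A_3$. Stretch the plane along $A_2A_4$ until the angles at $A_2$ and $A_4$ sum to less than $\pi$. The two tetrahedra above the quadrilateral then form a convex bipyramid. A $2$--$3$ move replaces them by the two tetrahedra above the flipped triangles and the tetrahedron $A_1A_2A_3A_4$. The last one has two free faces, so we can delete it.

  A single triangle gives a saturated complex by Proposition~\ref{prop:tet}. Any two triangulations of a planar point set in general position are related by flips \cite{Lawson}. So insertions, flips and a small perturbation reach every triangulation of a triangle. An arbitrary $\Delta$ extends to a triangulation of a large triangle, and we delete the extra tetrahedra from the outside in.
\end{proof}

\subsection{The $N^3$ law for right-angled manifolds}

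Let $P$ be a right-angled ideal polyhedron. Its vertices have valence four, so its faces can be colored black and white like a checkerboard. Double $P$ along the black faces, and double the result along the white faces. This gives an oriented cusped hyperbolic manifold $M_P$ made of four copies of $P$. We triangulate it by reflecting a triangulation $X(\Delta)$ of $P$.

Each vertex of $P$ gives one cusp, whose cross-section is a torus made of four rectangles. On each cusp, take as meridian either of the two slopes parallel to the sides of the rectangles.

\begin{theorem}
  \label{thm:main}
  For every right-angled ideal polyhedron $P$ and every $\bb>0$, the state integral of $M_P$, with this triangulation and these meridians, satisfies
  \[
    \lim_{N\to\infty}\frac{\log|Z_N|}{N^3}=-\frac{(\bb+\bb^{-1})^2}{12\pi}\vol(M_P)\,.
  \]
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:upper}, only the lower bound is needed. The indicators of the slices of $M_P$ are invariant under both reflections. Since $P$ is shellable, a combination of them is determined by its values on the boundary of one copy of $P$. We choose the omitted sites there. Let $H$ be the space of boundary heights of $P$ modulo these indicators, with the measure given by the heights that are not omitted. The function $\chi=\chi_P$ descends to $H$, and it decays exponentially there by Lemma~\ref{lem:linear}(i).

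  In \eqref{eq:Z2}, first integrate over the interior heights of each copy of $P$. Two copies glued along the white faces share all their boundary heights, except at the sites inside the black faces. Now suppose that a meridian runs along a white side of the rectangle. The corresponding $\mu_{a,k}$ is represented by a jump between the same two copies, at the sites of the $k$th slice on that closed side. The other two copies differ in exactly the same way.

  Accordingly, let $B\subset H$ be spanned by the sites inside the black faces and by the indicators of these white sides. Define $B'$ by exchanging the colors. Give both spaces the measures determined by these generators. Then
  \[
    |Z_N|^2=[\chi,\chi,\chi,\chi]\,,
  \]
  where
  \[
    [f_1,f_2,f_3,f_4]=\int_{H\times B\times B'}f_1(h)\,\overline{f_2(h+s)}\,\overline{f_3(h+s')}\,f_4(h+s+s')\,dh\,ds\,ds'\,.
  \]
  The quantity $\|f\|=[f,f,f,f]^{1/4}$ is a box norm in the sense of Gowers \cite{Gowers}. Applying the Cauchy--Schwarz inequality along $B$ and then along $B'$ gives $|[f_1,f_2,f_3,f_4]|\le\prod_i\|f_i\|$.

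  Let $f$ be the indicator function of the image in $H$ of the cube $\|h\|_\infty\le N^{-6}/3$. If $h+s$, $h+s'$ and $h+s+s'$ lie in this image, then $h$ has a representative with $\|h\|_\infty\le N^{-6}$. By Proposition~\ref{prop:poly} we may apply \eqref{eq:flat}, which gives
  \[
    \|\chi\|\,\|f\|^3\ge\Re[\chi,f,f,f]\ge\tfrac12\chi(0)\,\|f\|^4\,.
  \]
  There are $O(N^2)$ integration variables, and each site lies in boundedly many generators. Restricting every variable to $[-N^{-7},N^{-7}]$ shows that $\|f\|\ge e^{-CN^2\log N}$. Hence
  \[
    |Z_N|^2=\|\chi\|^4\ge e^{-CN^2\log N}\chi_P(0)^4\,.
  \]
  The theorem follows from Proposition~\ref{prop:poly} and $\vol(M_P)=4\vol(P)$.
\end{proof}

If $P$ is the right-angled ideal antiprism over an $n$-gon, $n\ge3$, then $M_P$ is the complement of the minimally twisted chain link with $2n$ components \cite[\S6.8]{Thurston}. The two reflections extend to $S^3$, so the usual meridians are among the allowed slopes. These complements lie in infinitely many commensurability classes \cite{MMT}. For $n=3$ the polyhedron is the regular ideal octahedron, and
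\[
  -\log|Z_N|\sim\frac{4G}{3\pi}(\bb+\bb^{-1})^2N^3\,,
\]
where $G$ is Catalan's constant.

\section{Conclusions}

We have shown that the supergravity value is a lower bound for the large $N$ free energy $-N^{-3}\log|Z_N|$ on every geometric triangulation, and that it is the exact limit for the manifolds $M_P$. For these manifolds the free energy has no nonperturbative correction of order $N^3$ and no phase transition in $\bb$. This gives a gravitational meaning, at every coupling, to a three-dimensional lattice model built from Teichm\"uller TQFT.

The lower bound for general $M$ remains open. In particular, $M_P$ has at least six cusps, so no knot complement is covered. Gluing faces that are not mirror images produces an oscillatory integral over $O(N^2)$ heights, and our method does not exclude cancellation in it.

We have also not controlled the terms below order $N^3$, for which there are predictions from higher-derivative supergravity \cite{BCGHR}. Finally, the model studied here is not the bicolored model of \cite{SSWY}. It would be interesting to know whether that model also has a hyperbolic volume as its free energy.

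\begin{thebibliography}{99}

\bibitem{Zam} A.~B. Zamolodchikov, \emph{Tetrahedra equations and integrable systems in three-dimensional space}, Sov. Phys. JETP 52 (1980) 325.

\bibitem{SSWY} M.~Shim, X.~Sun, H.~E. Wang and J.~Yagi, \emph{Solving the tetrahedron equation by Teichm\"uller TQFT}, arXiv:2602.22060.

\bibitem{AK} J.~E. Andersen and R.~Kashaev, \emph{A TQFT from quantum Teichm\"uller theory}, Commun. Math. Phys. 330 (2014) 887.

\bibitem{Yagi} J.~Yagi, \emph{State integral models and the tetrahedron equation}, arXiv:2603.09230.

\bibitem{BKMS} V.~V. Bazhanov, R.~M. Kashaev, V.~V. Mangazeev and S.~M. Sergeev, \emph{Quantum dilogarithms and new integrable lattice models in three dimensions}, arXiv:2512.23338.

\bibitem{Dim} T.~Dimofte, \emph{Quantum Riemann surfaces in Chern--Simons theory}, arXiv:1102.4847.

\bibitem{DGG} T.~Dimofte, M.~Gabella and A.~B. Goncharov, \emph{$K$-decompositions and 3d gauge theories}, JHEP 11 (2016) 151, arXiv:1301.0192.

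\bibitem{GKL1} D.~Gang, N.~Kim and S.~Lee, \emph{Holography of wrapped M5-branes and Chern--Simons theory}, Phys. Lett. B 733 (2014) 316, arXiv:1401.3595.

\bibitem{GKL2} D.~Gang, N.~Kim and S.~Lee, \emph{Holography of 3d-3d correspondence at large $N$}, JHEP 04 (2015) 091, arXiv:1409.6206.

\bibitem{Ge} H.~Ge, \emph{Geometric ideal triangulations of hyperbolic $3$-manifolds}, arXiv:2609.27635.

\bibitem{MFP} P.~Menal-Ferrer and J.~Porti, \emph{Higher-dimensional Reidemeister torsion invariants for cusped hyperbolic $3$-manifolds}, arXiv:1110.3718.

\bibitem{BCGHR} N.~Bobev, A.~M. Charles, D.~Gang, K.~Hristov and V.~Reys, \emph{Higher-derivative supergravity, wrapped M5-branes, and theories of class $\mathcal R$}, arXiv:2011.05971.

\bibitem{GKP} D.~Gang, N.~Kim and L.~A. Pando Zayas, \emph{Precision microstate counting for the entropy of wrapped M5-branes}, arXiv:1905.01559.

\bibitem{Wong} K.~H. Wong, \emph{On the Kashaev--Luo--Vartanov partition function for cusped $3$-manifolds: asymptotics and a squared norm property}, arXiv:2609.33922.

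\bibitem{Baxter} R.~J. Baxter, \emph{The Yang--Baxter equations and the Zamolodchikov model}, Physica D 18 (1986) 321.

\bibitem{FKV} L.~D. Faddeev, R.~M. Kashaev and A.~Yu. Volkov, \emph{Strongly coupled quantum discrete Liouville theory I}, Commun. Math. Phys. 219 (2001) 199.

\bibitem{KLV} R.~Kashaev, F.~Luo and G.~Vartanov, \emph{A TQFT of Turaev--Viro type on shaped triangulations}, Ann. Henri Poincar\'e 17 (2016) 1109.

\bibitem{GGZ} S.~Garoufalidis, M.~Goerner and C.~K. Zickert, \emph{Gluing equations for $\PGL(n,\C)$-representations of $3$-manifolds}, Algebr. Geom. Topol. 15 (2015) 565, arXiv:1207.6711.

\bibitem{GZ} S.~Garoufalidis and C.~K. Zickert, \emph{The symplectic properties of the $\PGL(n,\C)$-gluing equations}, Quantum Topol. 7 (2016) 505, arXiv:1310.2497.

\bibitem{DG} T.~Dimofte and S.~Garoufalidis, \emph{The quantum content of the gluing equations}, Geom. Topol. 17 (2013) 1253, arXiv:1202.6268.

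\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H. Lieb and B.~Simon, \emph{Phase transitions and reflection positivity I}, Commun. Math. Phys. 62 (1978) 1.

\bibitem{FG} V.~V. Fock and A.~B. Goncharov, \emph{The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. 175 (2009) 223.

\bibitem{SS} G.~Schrader and A.~Shapiro, \emph{A cluster realization of $U_q(\mathfrak{sl}_n)$ from quantum character varieties}, Invent. Math. 216 (2019) 799.

\bibitem{KR} R.~M. Kashaev and N.~Reshetikhin, \emph{Affine Toda field theory as a $3$-dimensional integrable system}, Commun. Math. Phys. 188 (1997) 251.

\bibitem{GK} A.~B. Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013) 747.

\bibitem{Speyer} D.~E. Speyer, \emph{Perfect matchings and the octahedron recurrence}, J. Algebraic Combin. 25 (2007) 309.

\bibitem{Coleman} S.~Coleman, \emph{Quantum sine-Gordon equation as the massive Thirring model}, Phys. Rev. D 11 (1975) 2088.

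\bibitem{Lawson} C.~L. Lawson, \emph{Transforming triangulations}, Discrete Math. 3 (1972) 365.

\bibitem{Gowers} W.~T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. 11 (2001) 465.

\bibitem{Thurston} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes (1980).

\bibitem{MMT} J.~S. Meyer, C.~Millichap and R.~Trapp, \emph{Arithmeticity and hidden symmetries of fully augmented pretzel link complements}, New York J. Math. 26 (2020) 149.

\end{thebibliography}

\end{document}
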